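\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lk}{\operatorname{lk}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Symmetric 3-manifolds and homotopy 4-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a homotopy 4-sphere $\Sigma$, we construct a closed 3-manifold with three commuting reflections which embeds equivariantly in a homotopy 4-sphere. It embeds equivariantly in the standard $S^4$, for some smooth action, if and only if the punctured $\Sigma$ embeds in $S^4$. Thus, up to the Schoenflies problem, symmetric 3-manifolds detect every exotic 4-sphere. This carries out an equivariant version of a proposal of Freedman. We also show that homology 3-spheres, with no symmetry, distinguish infinitely many smooth structures on the K3 surface.
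\end{abstract}

\maketitle

\section{Introduction}

The first obstruction to embedding a closed 3-manifold in $S^4$ was found by Hantzsche \cite{Ha}: the torsion linking pairing has to be hyperbolic. Freedman and Krushkal \cite{FK} gave a higher order obstruction, the triple torsion linking form, which has been studied further by Stees \cite{St} and Niu \cite{Niu}. These obstructions apply equally in every homology 4-sphere. McDonald \cite{Mc} used gauge theory to find 3-manifolds that embed in a homology 4-sphere but not in $S^4$, and his obstruction applies equally in every homotopy 4-sphere.

Budney and Burton \cite{BB} asked whether a 3-manifold that embeds in a homotopy 4-sphere must embed in $S^4$. Freedman \cite{F24} proposed looking for a counterexample as a way of recognizing exotic spheres, in parallel with the use of slice knots in \cite{FGMW}. That proposal motivated \cite{FK}. The difficulty is that an abstract embedding of a 3-manifold gives no control over the smooth structure of its complement.

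We show that a small symmetry group supplies enough control. Let $G=(\Z/2)^3$, with generators $r_1,r_2,r_3$. In the {\em linear action} on $S^4\subset\R^5$, the generator $r_k$ changes the sign of the $k$-th coordinate. For a homotopy 4-sphere $\Sigma$, let $X_\Sigma$ be the equivariant connected sum of the linear $S^4$ with copies of $\Sigma$ at the eight points of a free orbit. It is a homotopy 4-sphere with a smooth $G$-action. By \cite{F82}, this action is topologically conjugate to the linear one. Denote by $\Sigma^\circ$ the complement of an open ball in $\Sigma$.

\begin{theorem}\label{thm: main}
For every homotopy 4-sphere $\Sigma$ there is a closed connected orientable 3-manifold $M_\Sigma$, with a smooth $G$-action, such that:
\begin{enumerate}
\item $M_\Sigma$ embeds equivariantly in $X_\Sigma$;
\item if $M_\Sigma$ embeds equivariantly in a homology 4-sphere $X$, with any smooth $G$-action, then $\Sigma^\circ$ embeds in $X$.
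\end{enumerate}
\end{theorem}

Recall that $\Sigma$ is {\em invertible} if $\Sigma\#\Sigma'\cong S^4$ for some $\Sigma'$, or equivalently if $\Sigma^\circ$ embeds in $S^4$. The smooth Schoenflies conjecture asserts that only $S^4$ is invertible.

\begin{corollary}\label{cor: main}
The following are equivalent:
\begin{enumerate}
\item $\Sigma$ is invertible;
\item $M_\Sigma$ embeds equivariantly in the linear $S^4$;
\item $M_\Sigma$ embeds equivariantly in the standard $S^4$ for some smooth $G$-action.
\end{enumerate}
\end{corollary}

Invertibility is the natural limit of an embedding test, since every compact proper subset of an invertible sphere lies in $S^4$. Within this limit the test is complete, and it does not matter by which invariant, if any, $\Sigma$ is known to be exotic.

{\em Remark.} Exotic 4-spheres have recently been announced by OpenAI \cite{O1,O2} and by Alp\"oge and Claude (see \cite{Fin}). Our proofs do not use these announcements. A homotopy sphere whose rational Khovanov skein lasagna module is not one-dimensional is not invertible, by the connected sum formula of \cite{MN}. Any such sphere therefore gives a symmetric 3-manifold that embeds equivariantly in a homotopy 4-sphere, but in no smooth action on $S^4$.

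The proof of Theorem \ref{thm: main} occupies Sections \ref{sec: book}--\ref{sec: proof}. The 2-handles of $\Sigma$ are recorded by a single singular level of a Morse function. Removing the singular points leaves a 3-manifold $N$ bounded by tori, and $M_\Sigma$ is assembled from eight copies of $N$ by the reflection construction, as in \cite{Da}. In any equivariant embedding, Smith theory places these tori in one of finitely many positions. A linking number argument excludes all but the standard ones, and the singular points can then be put back.

The symmetry is essential to this argument, see Remark \ref{rem: symmetry}. We do not settle the question of Budney, Burton and Freedman as originally posed, with no group action. For a larger ambient manifold, however, no symmetry is needed.

\begin{theorem}\label{thm: K3}
There are smooth manifolds $X_0=K3,X_1,X_2,\ldots$, all homeomorphic to $K3$, and homology 3-spheres $Y_0,Y_1,\ldots$, such that $Y_j$ embeds in $X_i$ if and only if $i\leq j$.
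\end{theorem}

This is proved in Section \ref{sec: K3}. It is well known that an L-space cannot split a 4-manifold with non-zero Seiberg--Witten invariant into two pieces with $b^+>0$; see \cite{Mu} for applications to embeddings. We use a quantitative form of this principle, which distinguishes among manifolds whose invariants are all non-zero.

{\bf Convention.} Manifolds, actions and embeddings are smooth. Homology spheres are integral unless stated otherwise. Corners are rounded when convenient.

\section{Tori in a three-page book}\label{sec: book}

A fundamental domain of the linear action is the 4-ball
\[ Q=\{x\in S^4 : x_1,x_2,x_3\geq 0\}. \]
Its boundary $\partial Q=S^3$ is the union of the three 3-balls $F_k=Q\cap\{x_k=0\}$. For $\{i,j,k\}=\{1,2,3\}$, the {\em page} $P_k=F_i\cap F_j$ is a disk. The three pages have a common boundary circle $C$, and their union is the {\em book} $B$. Three-page books were used by Dynnikov \cite{Dy} to encode links; we will use them to encode surfaces.

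Let $\Theta$ be the graph with vertex set $\Z/6$ in which $u$ and $v$ are joined by an edge of color $k\in\{1,2,3\}$ when $u+v\equiv 2k-1$. It is the complete bipartite graph $K_{3,3}$, and the edges of any two colors form a hexagon. Fix $m\geq2$, and let $\Gamma=\Gamma_1\sqcup\cdots\sqcup\Gamma_m$ consist of $m$ copies of $\Theta$.

\begin{definition}
A {\em book position} of $\Gamma$ is an embedding in $B$ which takes the vertices to $C$ and the interior of each edge of color $k$ to the interior of $P_k$. The six arcs into which the vertices of $\Gamma_i$ cut $C$ are the {\em gaps} of $\Gamma_i$.
\end{definition}

In a book position, $\Gamma$ meets the sphere $\partial F_k$ in $m$ disjoint hexagons. Cap them with disjoint disks in $F_k$, for $k=1,2,3$. The result is a surface
\[ T=T_1\sqcup\cdots\sqcup T_m\subset S^3 ,\qquad T_i\cap B=\Gamma_i. \]
Each $T_i$ has Euler characteristic $6-9+3=0$, so it is a torus. As a cell complex, $T$ is independent of the position. The {\em self-linking form} of the position is the quadratic form
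\[ q(x)=\lk(x,x^+),\qquad x\in H_1(T), \]
where $x^+$ is a normal push-off. It does not depend on the choice of normal directions. If $x\in H_1(T_i)$ and $y\in H_1(T_j)$ with $i\neq j$, then
\begin{equation}\label{eq: polarization}
q(x+y)-q(x)-q(y)=2\lk(x,y).
\end{equation}
A book position is determined up to homeomorphism by the cyclic order of the vertices. So for fixed $m$ there are only finitely many self-linking forms. We allow both orientations of $S^3$, so that this finite set is closed under change of sign.

\begin{lemma}\label{lem: split}
Consider any book position of $\Gamma$.
\begin{enumerate}
\item Each $T_i$ bounds a solid torus on both sides.
\item If $\lk(x,y)=0$ for all $x\in H_1(T_i)$, $y\in H_1(T_j)$ and $i\neq j$, then $\Gamma_1,\ldots,\Gamma_m$ lie in disjoint 3-balls.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Number the vertices of $\Gamma_i$ by $\Z/6$ in their order on $C$. The edges of each color form a non-crossing matching, so they join even vertices to odd ones. Since $\Theta$ has no multiple edges, all nine even--odd pairs occur, including the three pairs of opposite vertices. A non-crossing matching contains at most one opposite pair, and is determined by that pair if it contains one. Hence the three matchings are $u+v\equiv1$, $u+v\equiv 3$ and $u+v\equiv5$.

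Let $V$ be the closure of either side of $T_i$. It contains three alternate gaps. It meets each page in a bigon, adjacent to one of these gaps, and a quadrilateral joining the other two. Thus $V\cap B$ deformation retracts to a triangle, with a vertex for each gap and an edge for each page. Each $V\cap F_k$ is a 3-ball meeting $B$ in a disk, so $V$ retracts to the same triangle. Therefore $\pi_1(V)=\Z$, and $V$ is a solid torus.

(2) Let $j\neq i$, and let $V$ be the side of $T_i$ containing $\Gamma_j$. Cycles in $\Gamma_j$ do not link the meridian of $V$, so $H_1(\Gamma_j)\to H_1(V)$ is zero. Fix a color $k$, and consider the cocycle on $\Gamma_j$ which counts passages through the quadrilateral of $V$ in $P_k$. Its value is $\pm1$ on the edges of color $k$ with endpoints in different gaps of $\Gamma_i$, and $0$ on all other edges. Its class is pulled back from $V$, so it is the coboundary of a function on the vertices. This function is constant along the hexagon formed by the other two colors, which contains every vertex. So the cocycle is zero. This holds for each $k$, and $\Gamma_j$ is connected. Hence all vertices of $\Gamma_j$ lie in a single gap of $\Gamma_i$.

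It follows that the six vertices of some $\Gamma_j$ are consecutive on $C$. Indeed, among all gaps containing vertices of other graphs choose one containing the fewest, and take a graph in it. In each page, the edges of this $\Gamma_j$ lie in a half-disk missing all other edges. A regular neighborhood of the three half-disks is a ball which meets $\Gamma$ only in $\Gamma_j$. Shrink this ball and apply induction to the remaining graphs.
\end{proof}

In the {\em standard position}, the vertices of the different $\Gamma_i$ lie in disjoint intervals of $C$, each set in its given order. Then the tori lie in disjoint balls, and they bound solid tori $V_i$ which form a tubular neighborhood of an unlink. Let $a_i$ be the meridian and $b_i$ the preferred longitude of $V_i$. We use these curves as a basis of $H_1(T)$ for every position. They are oriented so that the form of the standard position is
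\[ q_0\Big(\sum x_ia_i+y_ib_i\Big)=\sum x_iy_i . \]
For a subspace $U\subset\Q^m$, set
\[ \Lambda_U=\Big\{\sum x_ia_i+y_ib_i : x\in U,\ y\in U^\perp\Big\}\subset H_1(T;\Q). \]
The form $q_0$ vanishes on $\Lambda_U$. Call $U$ {\em rigid} if the only self-linking forms of book positions that vanish on $\Lambda_U$ are $\pm q_0$.

\begin{lemma}\label{lem: rigid}
If $0<\dim U<m$, then $gU$ is rigid for some $g\in SL_m(\Z)$.
\end{lemma}

\begin{proof}
Let $q\neq\pm q_0$ be a self-linking form. By Lemma \ref{lem: split}(1), its restriction to $H_1(T_i)$ is the product of the two coordinates in some integral basis. So $q$ is not a scalar multiple of $q_0$.

The set of $g\in SL_m(\C)$ for which $q$ vanishes on the complex subspace $gU\oplus(gU)^\perp$ is Zariski closed. As $g$ varies, these subspaces cover the quadric $\{x\cdot y=0\}$, because $0<\dim U<m$. Since $q_0$ is irreducible, a quadratic form vanishing on this quadric is a multiple of $q_0$. Hence the closed set is proper. There are finitely many $q$, and $SL_m(\Z)$ is Zariski dense in the irreducible variety $SL_m(\C)$. So some integral $g$ avoids all these sets.
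\end{proof}

\section{The 3-manifold associated with a homotopy sphere}\label{sec: construction}

Choose a handle decomposition of $\Sigma$ with one 0-handle and one 4-handle. After adding cancelling pairs, there is at least one 1-handle and at least one 3-handle. Let $m$ be the number of 2-handles, and let
\[ U=\ker\partial_2\subset\Q^m \]
be the space of cellular 2-cycles. Its dimension is the number of 3-handles and its codimension is the number of 1-handles, so $0<\dim U<m$. Slides of the 2-handles realize any change of basis in $SL_m(\Z)$, and they do not change $m$. By Lemma \ref{lem: rigid} we may assume that $U$ is rigid.

Take a corresponding Morse function $f$ with all index 2 critical points on the level $0$, those of smaller index below it, and those of larger index above it. Around the $i$-th critical point of index 2 choose a round ball $D_i$ in coordinates $(z,w)\in\C^2$ in which $f=|z|^2-|w|^2$. Set
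\[ N=f^{-1}(0)\setminus\bigcup_i\operatorname{int}D_i . \]
This is the exterior of the attaching link of the 2-handles, so it is connected. It has a bicollar $N\times[-1,1]$, with $f$ increasing in the second coordinate.

The $i$-th boundary component of $N$ is the torus $|z|=|w|$, which divides $\partial D_i$ into a positive and a negative solid torus. The core of the negative one is the attaching circle of the $i$-th 2-handle. The meridian of the positive one is parallel to this core.

Join the balls $D_i$ by tubes in $\{f<0\}$ to form a single ball $D$. Then $N$ is properly embedded in $\Sigma\setminus\operatorname{int}D$, and the positive solid tori form a tubular neighborhood of an unlink in $\partial D$. We may therefore identify
\[ \Sigma\setminus\operatorname{int}D\;\cong\; Q\#\Sigma \]
so that $\partial N$ is the surface $T$ in standard position and the positive solid tori are the $V_i$. We arrange that $a_i$ is parallel to the $i$-th oriented attaching circle, and that $N$ meets the faces of $Q$ orthogonally.

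The manifold $Q\#\Sigma$ is a fundamental domain of $X_\Sigma$. Define
\[ M_\Sigma=\bigcup_{g\in G}gN\;\subset\; X_\Sigma . \]
It is a closed connected invariant hypersurface, so it is orientable, and part (1) of Theorem \ref{thm: main} holds. The $G$-manifold $M_\Sigma$ remembers the colored cell structure of $\partial N=T$: the hexagons in $F_k$ are fixed by $r_k$, the edges in $P_k$ by the other two generators, and the $6m$ vertices by all of $G$.

The following observation will be used twice.

\begin{lemma}\label{lem: vanishing}
Suppose $N$ is properly embedded, with a bicollar, in a rational homology 4-ball $W$. Then $\lk(x,x^+)=0$ in $\partial W$ for every $x$ in the kernel of $H_1(\partial N;\Q)\to H_1(N;\Q)$.
\end{lemma}

\begin{proof}
The cycles $x$ and $x^+$ bound rational 2-chains in two disjoint parallel copies of $N$. In a rational homology ball, the intersection number of such chains is the linking number of their boundaries.
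\end{proof}

\begin{lemma}\label{lem: kernel}
The kernel of $H_1(\partial N;\Q)\to H_1(N;\Q)$ is $\Lambda_U$.
\end{lemma}

\begin{proof}
Let $W_-,W_+$ be the two sides of $N$ in $Q\#\Sigma$. By the Mayer--Vietoris sequence, $H_1(N)\cong H_1(W_-)\oplus H_1(W_+)$. The curves $a_i$ bound in $W_+$ and the curves $b_i$ bound in $W_-$. The group $H_1(W_-)$ is freely generated by the 1-handles, and the class of $a_i$ in it is the cellular boundary of the $i$-th 2-handle. So the kernel consists of the classes $\sum x_ia_i+y_ib_i$ with $x\in U$ and $y$ in some subspace $U'$. Lemma \ref{lem: vanishing} gives $U'\subset U^\perp$. By Poincar\'e duality the kernel has dimension $m$, so $U'=U^\perp$.
\end{proof}

Let $E$ be the 4-manifold obtained from $N\times[-1,1]$ by attaching 2-handles along the curves
\begin{equation}\label{eq: link}
a_i\times\{\tfrac12\},\quad b_i\times\{-\tfrac12\}\ \subset\ T_i\times[-1,1],\qquad i=1,\ldots,m,
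\end{equation}
each framed by the parallel copy of $T_i$ containing it.

\begin{lemma}\label{lem: E}
$\Sigma^\circ$ embeds in $E$.
\end{lemma}

\begin{proof}
In $\Sigma$, the ball $D_i$ is attached to $N\times[-1,1]$ along the thickened Heegaard torus $T_i\times[-1,1]$. Adding 3-dimensional 2-handles to this thickened torus along $a_i$ on its positive side and $b_i$ on its negative side gives a twice punctured 3-sphere. Hence $D_i$ is built from a collar of $T_i\times[-1,1]$ by attaching the two 2-handles in \eqref{eq: link} and one 3-handle.

The union of $N\times[-1,1]$ and the $D_i$ is a regular neighborhood of $f^{-1}(0)$. Its complement consists of two 1-handlebodies, isotopic to $\{f\leq-\epsilon\}$ and $\{f\geq\epsilon\}$. Thus $\Sigma$ is obtained from $E$ by attaching 3- and 4-handles. In other words, $E$ is the complement of a regular neighborhood of a graph in $\Sigma$. A graph in a simply connected 4-manifold can be isotoped into a ball, so $E$ contains a copy of $\Sigma^\circ$.
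\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

It remains to prove part (2). Suppose $M=M_\Sigma$ is equivariantly embedded in a homology 4-sphere $X$. First we show that the action on $X$ has a fundamental domain resembling $Q$.

\begin{lemma}\label{lem: chamber}
There is a compact 4-manifold with corners $W\subset X$ with the following properties.
\begin{enumerate}
\item $W$ is a rational homology ball.
\item $\partial W$ is the union of the three faces $F'_k=W\cap\operatorname{Fix}(r_k)$. The intersections $P_k'=F'_i\cap F'_j$ are disks, meeting exactly in their common boundary circle.
\item $M\cap W=N$, and $N$ has a bicollar which meets $\partial W$ in $\partial N\times[-1,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Smith theory \cite[Chapter III]{Br}, the fixed set of a finite 2-group acting smoothly on a mod 2 homology sphere is a submanifold which is empty or again a mod 2 homology sphere. Choose an invariant metric on $X$, and let $p$ be a vertex of $\Gamma$. On $T_pM$ the generators $r_k$ act as the three coordinate reflections. The set $\operatorname{Fix}(G)$ contains $6m>2$ points, so it is connected and of positive dimension. Hence $G$ acts trivially on the normal line to $M$ at $p$.

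The dimensions of the fixed sets can now be read off at $p$. The set $C'=\operatorname{Fix}(G)$ is a circle, $S_k=\operatorname{Fix}(r_i,r_j)$ is a 2-sphere, and $\operatorname{Fix}(r_k)$ is a connected 3-manifold. The last of these separates $X$ into two halves. Looking at $p$, we see that they are interchanged by $r_k$ and preserved by $r_i,r_j$.

The interior of $N$ is connected and misses $\operatorname{Fix}(r_k)$. Let $X_k^+$ be the closed half containing it, and set $W=X_1^+\cap X_2^+\cap X_3^+$. At any point of $X$, the generators fixing it act as distinct commuting reflections, so their mirrors are orthogonal. Thus $W$ is a manifold with corners. It meets each orbit exactly once, so
\[ H_*(W;\Q)\cong H_*(X/G;\Q)\cong H_*(X;\Q)^G. \]
Since $r_1$ reverses orientation, this proves (1). The set $P_k'=S_k\cap X_k^+$ is one of the two disks into which $C'$ divides $S_k$, which proves (2).

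For $g\neq1$ the interior of $gN$ misses $W$, so $M\cap W=N$. At a point of $M$ fixed by $r_k$, the tangent space of $M$ contains the $(-1)$-eigenline of $r_k$. So the normal line to $M$ is tangent to $\operatorname{Fix}(r_k)$, and the normal exponential map gives the bicollar in (3).
\end{proof}

Identify $P'_1\cup P'_2\cup P'_3$ with the book $B$, page by page. This puts $\Gamma\subset\partial N$ in a book position. Each face $F'_k$ is bounded by a 2-sphere. Choose collars of these spheres in which $\partial N$ is a product, and let $\mathcal U\subset\partial W$ be their union. Then $\mathcal U$ is identified with a neighborhood of $B$ in $S^3$, the complement of three 3-balls. Inside $\mathcal U$, the surface $\partial N$ agrees with the surface associated with the book position in Section \ref{sec: book}. The faces $F'_k$ need not be balls, but we will only use $\mathcal U$.

Orient $N$ so that, in its original embedding in $Q\#\Sigma$, the orientation of $\partial Q$ is the product orientation of $\partial N\times[-1,1]$. Orient $\partial W$ by the same rule, using the bicollar of Lemma \ref{lem: chamber}. The rule gives the same answer at all $m$ tori, because $N$ is connected and $W$ is orientable. Reversing the direction of the bicollar reverses this orientation.

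Every class in $H_1(\partial N)$ is carried by $\Gamma$, and linking numbers of cycles in $\mathcal U$ are the same in $\partial W$ as in $S^3$. So the form $q(x)=\lk(x,x^+)$ in $\partial W$ is the self-linking form of a book position. By Lemmas \ref{lem: vanishing} and \ref{lem: kernel} it vanishes on $\Lambda_U$. Since $U$ is rigid, $q=\pm q_0$. After reversing the bicollar if necessary,
\begin{equation}\label{eq: equal}
q=q_0 .
\end{equation}

We claim that the link \eqref{eq: link} is a zero-framed unlink in $\partial W$. Isotope its components, within their tori, into a thin neighborhood of $\Gamma$, and take the bicollar thin. The link now lies in $\mathcal U$ and can be regarded as a link in $S^3$.

By Lemma \ref{lem: split}(1), each $T_i\subset S^3$ is a Heegaard torus. The meridians of its two solid tori are the primitive classes on which $q$ vanishes, so they are $a_i$ and $b_i$. Moreover $a_i$ bounds on the positive side and $b_i$ on the negative side, as in the standard position: the opposite arrangement would give $q=-q_0$ on $H_1(T_i)$. So for each $i$ the two curves in \eqref{eq: link} form an unlink, and their framings are zero. By \eqref{eq: polarization} and \eqref{eq: equal}, Lemma \ref{lem: split}(2) applies, and these $m$ unlinks lie in disjoint balls. The whole link is therefore a zero-framed unlink in $S^3$. Its spanning disks can be moved off the three balls of $S^3\setminus\mathcal U$, which proves the claim.

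Push the interiors of these disks out of $W$, into an exterior collar of $\partial W$ in $X$. Their tubular neighborhoods are 2-handles attached to $N\times[-1,1]\subset W$ along \eqref{eq: link}, with the required framings. Thus $E$ embeds in $X$, and by Lemma \ref{lem: E} so does $\Sigma^\circ$. \qed

\begin{proof}[Proof of Corollary \ref{cor: main}]
Suppose $\Sigma\#\Sigma'\cong S^4$. Form the equivariant connected sum of $X_\Sigma$ with $\Sigma'$ along a free orbit disjoint from $M_\Sigma$. The result is $X_{\Sigma\#\Sigma'}$, which is the linear $S^4$. So (1) implies (2). Clearly (2) implies (3), and (3) implies (1) by Theorem \ref{thm: main}.
\end{proof}

\begin{remark}
The union of $W$ and its exterior collar embeds in the interior of $W$, so the proof places $\Sigma^\circ$ inside a fundamental domain. It follows that $M_\Sigma$ embeds equivariantly in $X_{\Sigma'}$ if and only if $\Sigma$, with one of its orientations, is a connected summand of $\Sigma'$.
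\end{remark}

\begin{remark}\label{rem: symmetry}
If the action is forgotten, $M_\Sigma$ always embeds in $S^4$. Indeed $N$ lies in a connected sum of copies of $S^1\times S^2$, and hence in $S^4$. The manifold $M_\Sigma$ is obtained from $N$ by doubling three times along parts of the boundary, and such a double of a 3-manifold embeds in its product with an interval.
\end{remark}

\section{Homology spheres in homotopy K3 surfaces}\label{sec: K3}

In this section we prove Theorem \ref{thm: K3}. Write the intersection form of $K3$ as
\begin{equation}\label{eq: splitting}
(E_8\oplus H)\oplus(E_8\oplus2H),
\end{equation}
with $E_8$ negative definite and $H$ hyperbolic. Call a homology 3-sphere a {\em splitting sphere} if it divides some homotopy K3 surface into two pieces with these forms. Freedman and Taylor \cite{FT} showed that every orthogonal splitting of the form of a closed simply connected 4-manifold is realized by a homology sphere. We need a version for several manifolds at once.

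\begin{lemma}\label{lem: common}
Any finite collection of homotopy K3 surfaces contains a common splitting sphere.
\end{lemma}

\begin{proof}
By \cite{MS}, any finite list of homeomorphic closed simply connected 4-manifolds is obtained from one of them by regluing a single compact contractible submanifold. Its complement $Z$ has $H_1(Z)=0$ and form \eqref{eq: splitting}.

Choose a handle decomposition of $Z$ with one 0-handle. The group of 2-chains is the direct sum of $\operatorname{im}\partial_3$, a lift of $H_2(Z)$, and a subgroup mapped isomorphically onto the 1-chains. Slide the 2-handles to a basis adapted to this decomposition and to \eqref{eq: splitting}. Let $A$ be the union of the 0- and 1-handles, the 2-handles in the last subgroup, and the 2-handles representing $E_8\oplus H$. Then $H_1(A)=0$ and the form of $A$ is $E_8\oplus H$. This form is unimodular, so $\partial A$ is a splitting sphere.
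\end{proof}

\begin{lemma}\label{lem: sides}
If a splitting sphere $Y$ is embedded in any homotopy K3 surface, both sides have $b^+>0$.
\end{lemma}

\begin{proof}
Let $A,A^c$ be the pieces with the forms in \eqref{eq: splitting}. The sides of another embedding have $H_1=0$ and even forms. Suppose one of them has $b^+=0$, and glue it to whichever of $A,A^c$ has the oppositely oriented boundary. The result is a closed spin 4-manifold with negative signature and $b^+\in\{1,2\}$. By Rokhlin's theorem $|\sigma|\geq16$, contradicting Furuta's inequality $b^+\geq|\sigma|/8+1$ \cite{Fu}.
\end{proof}

Next we construct the smooth structures. Write
\[ K3=L\cup(T^3\times[0,5])\cup R, \]
where $L$ and $R$ are copies of the complement of a regular fiber in the rational elliptic surface. They are simply connected. Every loop in $T^3$ bounds on both sides, so $H_2(T^3)$ injects into $H_2(K3)$, as an isotropic subgroup $I$ of rank 3. Choose linear tori $\tau_j\subset T^3\times\{j\}$, $j=1,\ldots,4$, such that $[\tau_1],[\tau_2],[\tau_3]$ form a basis of $I$ and
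\begin{equation}\label{eq: relation}
[\tau_4]=[\tau_1]+[\tau_2]+[\tau_3].
\end{equation}
Let $X(n)$ be the result of knot surgery along all four tori with the torus knot $T(2,2n+1)$. The Alexander polynomial $\Delta_n$ of this knot has $2n+1$ non-zero terms.

\begin{lemma}\label{lem: SW}
$X(n)$ is homeomorphic to $K3$. Its Seiberg--Witten invariant is $\pm\prod_{j=1}^4\Delta_n(t_j^2)$, where $t_j$ is the class $[\tau_j]$ written multiplicatively.
\end{lemma}

\begin{proof}
Fintushel and Stern \cite{FS} consider an essential torus $\tau$ in a simply connected 4-manifold with $b^+>1$, which is a fiber in a cusp neighborhood and has simply connected complement. They show that knot surgery along $\tau$ preserves the homeomorphism type and multiplies the invariant by $\Delta(t^2)$, where $t=[\tau]$. We do the surgeries from left to right and check these hypotheses.

At step $j$, the part to the right of $T^3\times\{j-\frac12\}$ is an unaltered copy of $R$. Every orientation-preserving diffeomorphism of $\partial R$ extends over $R$ \cite[Section 8.3]{GS}, so $\tau_j$ is a fiber in a cusp neighborhood there. Assume that the part to the left is simply connected. The complement of $\tau_j$ in $T^3\times[j-\frac12,j+\frac12]$ is a torus times a pair of pants, and its fundamental group is generated by the two ends. So $\tau_j$ has simply connected complement.

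After the surgery, the meridian of the knot is a loop in the torus factor, and so it is trivial in the part to the left of $T^3\times\{j+\frac12\}$. This kills the knot group, including the longitude, which is glued to the meridian of $\tau_j$. So that part is simply connected, and the induction continues.
\end{proof}

Let $r(Y)$ be the rank of the reduced monopole Floer homology of $Y$; it is finite. Suppose a closed 4-manifold is divided by a homology sphere $Y$ into pieces $A,A^c$, both with $b^+>0$. The gluing theorem \cite[Sections 3.6--3.8]{KM} expresses the Seiberg--Witten invariant of the class $c+c'\in H^2(A)\oplus H^2(A^c)$ as a pairing of two elements of reduced Floer homology, one depending only on $(A,c)$ and the other only on $(A^c,c')$. Consequently
\begin{equation}\label{eq: rank}
\operatorname{rank}\big(SW(c+c')\big)_{c,c'}\;\leq\; r(Y).
\end{equation}

\begin{lemma}\label{lem: bound}
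If a splitting sphere $Y$ embeds in $X(n)$, then $r(Y)\geq2n+1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem: sides}, both sides have $1\leq b^+\leq2$. So neither summand of $H_2(X(n))$ contains $I$. If each $[\tau_j]$ lay in one of the summands, then \eqref{eq: relation}, being the only relation among these classes, would force all four into the same summand. Hence some $v=[\tau_j]$ has non-zero components in both.

Choose a real linear functional $\phi$ which vanishes on $v$ and on none of the other three classes. Multiply row $c$ of the matrix in \eqref{eq: rank} by $s^{\phi(c)}$ and column $c'$ by $s^{\phi(c')}$. Divide by the highest power of $s$ that occurs, and let $s\to\infty$. The rank does not increase. By Lemma \ref{lem: SW}, the limit is the coefficient matrix of a monomial times $\Delta_n(t_j^2)$. Its $2n+1$ non-zero entries lie in distinct rows and distinct columns, so its rank is $2n+1$.
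\end{proof}

{\em Proof of Theorem \ref{thm: K3}.} Set $n_0=0$. Given $n_0<\cdots<n_j$, Lemma \ref{lem: common} provides a splitting sphere $Y_j$ which embeds in $X(n_0),\ldots,X(n_j)$. Choose $n_{j+1}>n_j$ with $2n_{j+1}+1>r(Y_j)$. By Lemma \ref{lem: bound}, the manifolds $X_i=X(n_i)$ have the required property. \qed

{\em An example.} The Brieskorn sphere $\Sigma(2,3,7)$ is a splitting sphere in the standard $K3$, where it bounds its Milnor fiber, and it has $r=1$. So it does not embed in the homotopy K3 surface $X(1)$ obtained by four trefoil surgeries.

\section{Questions}

\subsection{} Can $G$ be replaced with a smaller group in Theorem \ref{thm: main}? The trivial group corresponds to the proposal of \cite{F24}, and a single involution would already be interesting. With two reflections the corner is a 2-sphere, and our argument has no binding along which to place the tori.

\subsection{} Corollary \ref{cor: main} turns invertibility of $\Sigma$ into a property of a closed 3-manifold with a group action. Is there an equivariant version of the Heegaard diagram criterion of \cite{AF,F24} that gives a 3-dimensional proof that some homotopy sphere is not invertible?

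\subsection{} All the homology spheres in Theorem \ref{thm: K3} embed in the standard $K3$. Is there a closed 3-manifold which embeds in a homotopy K3 surface but not in the standard one?

\end{document}
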